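\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{propA}{Proposition A}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bc}{\mathbf{C}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\baa}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\mm}{\mathscr{M}}
\newcommand{\pgl}{\mathrm{PGL}}
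\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\len}{\operatorname{length}}

\title{Affine pavings of the moduli spaces of rank two parabolic bundles on $\mathbf{P}^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any number of marked points and any generic weights, the moduli space of stable parabolic bundles of rank $2$ on the projective line admits an affine paving, and so do the moduli space of parabolic Higgs bundles and its nilpotent cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_{1},\dots,x_{n}$, $n\geq 1$, be distinct points of the complex projective line, and let $d\in\bz$. A \emph{parabolic bundle} is a vector bundle $E$ on $\bp^{1}$ of rank $2$ and degree $d$, together with a line $\ell_{i}\subset E_{x_{i}}$ for each $i$. Fix weights $\ba=(a_{1},\dots,a_{n})$ with $0<a_{i}<1$. For a line subbundle $L\subset E$, put
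\begin{equation}\label{delta}
\delta(L)=d-2\deg L+\sum_{L_{x_{i}}\neq \ell_{i}}a_{i}-\sum_{L_{x_{i}}=\ell_{i}}a_{i}.
\end{equation}
The parabolic bundle is \emph{stable} if $\delta(L)>0$ for all $L$. We call $\ba$ \emph{generic} if none of the numbers $d\pm a_{1}\pm\cdots\pm a_{n}$ is an even integer, which means that there are no strictly semistable objects. In that case the stable parabolic bundles have a smooth projective moduli space $M(\ba,d)$, empty or of dimension $n-3$, constructed by Mehta and Seshadri \cite{ms}.

Among these varieties are the components of the spaces of irreducible $\mathrm{SU}(2)$-representations of the fundamental groups of Seifert fibred homology spheres. Fintushel and Stern \cite{fs} conjectured that such a component carries a Morse function with only even indices, so that it is built from cells of even real dimension. This was proved by Kirk and Klassen \cite{kk}. The algebraic counterpart of such a structure on a variety $X$ is an \emph{affine paving}, that is, a finite sequence of closed subsets $\emptyset=X_{0}\subset\cdots\subset X_{N}=X$ whose successive differences are isomorphic to affine spaces.

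\begin{quest}\label{question}
Does $M(\ba,d)$ admit an affine paving for all generic weights?
\end{quest}

For $d=0$ and small weights, $M(\ba,d)$ is a moduli space of representations of a quiver. For such spaces, in the coprime case, the existence of a paving is a conjecture of Reineke \cite{reineke}. Question \ref{question} is the rank $2$ case of the same problem for weighted projective lines.

The spaces $M(\ba,d)$ are known to be rational and to have no odd cohomology, see Bauer and Okonek \cite{bo}, Bauer \cite{bauer}, Furuta and Steer \cite{fust}. Bauer obtains them from $\bp^{n-3}$ by blowing up and down. This computes their Betti numbers, but it gives no paving, since the centres need not be unions of cells. The method of Bia{\l}ynicki-Birula does not apply directly either: for $n\geq 5$ odd and $\ba=(\frac12,\dots,\frac12)$, the automorphism group is finite \cite{ac}. As far as we know, Question \ref{question} has remained open. The following example shows where the missing torus action can be found.

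\begin{example}\label{typical}
Let $n=5$, $d=0$, and let $a_{1}>\cdots>a_{5}$ be close to $\frac12$. Then $M(\ba,0)$ is a del Pezzo surface of degree $4$. Replace a parabolic bundle by the chain $E_{0}\supset\cdots\supset E_{5}$, where $E_{j}$ is the sheaf of sections of $E$ whose value at $x_{i}$ lies in $\ell_{i}$ for all $i\leq j$. Chains still make sense when all the marked points are moved to $0$, and the stable ones then form a smooth projective surface on which the rotation of $\bp^{1}$ acts. In a fixed chain, let $h_{j}$ be the gap between the two weights of $E_{j}$ at $0$, and $h_{\infty}$ the gap at $\infty$. Proposition \ref{fixed} and the appendix give the following fixed components, where $r$ is the number of attracting directions.
$$
\begin{array}{c|c|c}
(h_{0},\dots,h_{5};\,h_{\infty})&\text{component}&r\\ \hline
(3,2,1,0,1,2;\,1)&\text{point}&0\\
(2,1,0,1,2,3;\,2)&\text{point}&1\\
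(4,3,2,1,0,1;\,2)&\text{point}&1\\
(1,0,1,2,1,2;\,1)&\text{point}&1\\
(1,0,1,2,3,2;\,1)&\text{point}&1\\
(1,2,1,0,1,2;\,1)&\text{point}&1\\
(1,0,1,0,1,2;\,1)&\bp^{1}&1
\end{array}
$$
Every point of $M(\ba,0)$ has a limit in one of these components when the marked points contract to $0$. Sorting the points by their limits, and writing $\bp^{1}=\baa^{0}\sqcup\baa^{1}$, we cut $M(\ba,0)$ into a point, six copies of $\baa^{1}$ and one copy of $\baa^{2}$.
\end{example}

Let $H(\ba,d)$ be the moduli space of stable parabolic Higgs bundles with nilpotent residues, and let $N(\ba,d)\subset H(\ba,d)$ be the nilpotent cone (see \S\ref{sechiggs}). We prove:

\begin{thm}\label{main}
For all $n$, all distinct points $x_{1},\dots,x_{n}$, all $d$ and all generic $\ba$, the varieties $M(\ba,d)$, $H(\ba,d)$ and $N(\ba,d)$ admit affine pavings.
\end{thm}

By a theorem of Casagrande \cite{casa}, the variety of $(g-2)$-dimensional linear spaces in a smooth complete intersection of two quadrics in $\bp^{2g}$ is isomorphic to $M((\frac12,\dots,\frac12),0)$, the $2g+1$ marked points being the singular members of the pencil.

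\begin{cor}
For $g\geq 2$, this variety admits an affine paving. In particular it is a compactification of $\baa^{2g-2}$.
\end{cor}

As in the example, we let the marked points collide. This cuts $M(\ba,d)$ into affine space fibrations over spaces of configurations of at most $\lfloor n/2\rfloor+2$ points on a line. Each of these bases is again a space $M(\ba',0)$, so it has a degeneration of its own, and we conclude by induction.

Several ingredients come from earlier work. The family of chains is a form of the convolution space over the Beilinson--Drinfeld Grassmannian \cite{mv}. Goresky, Kottwitz and MacPherson \cite{gkm} decompose an affine Springer fibre by a torus which preserves only a degeneration of it. Simpson \cite{simpson} does the same for moduli of connections; see \cite{hhz} for the case of five marked points. Cutting a variety into affine space fibrations, and then paving each base by a one-parameter group chosen for that base, is the technique used by Chen \cite{chen} for the affine Springer fibres of $\mathrm{GL}_{4}$.\\

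\textbf{Notation.} All varieties are over $\bc$, and locally closed subsets carry their reduced structure. We fix a coordinate $t$ on $\bp^{1}$ such that no $x_{i}$ is $\infty$. The group $\gm$ acts on $\bp^{1}$ by $t\mapsto\lambda t$. A small change of a generic $\ba$ does not affect stability, so after renumbering the points we may assume that the weights are rational and that
$$
1=a_{0}>a_{1}>\cdots>a_{n}>a_{n+1}=0 .
$$
We put $b_{j}=a_{j}-a_{j+1}$ for $0\leq j\leq n$. Thus $b_{j}>0$ and $\sum_{j\geq i}b_{j}=a_{i}$.

\section{A degeneration of the moduli space}

Throughout this section $\ba$ is generic.

\subsection{Chains of Hecke modifications}

\begin{defn}
Let $y=(y_{1},\dots,y_{n})\in\baa^{n}$, where the $y_{j}$ may coincide. A \emph{chain over $y$} is a sequence $E_{0}\supset E_{1}\supset\cdots\supset E_{n}$ of locally free sheaves of rank $2$ on $\bp^{1}$ such that $\deg E_{0}=d$ and $E_{j-1}/E_{j}$ has length $1$ and is supported at $y_{j}$. For a line subbundle $L\subset E_{0}$ we put $L_{j}=L\cap E_{j}$ and
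$$
\delta(L)=\sum_{j=0}^{n}b_{j}(\deg E_{j}-2\deg L_{j}).
$$
The chain is \emph{stable} if $\delta(L)>0$ for all $L$.
\end{defn}

\begin{lem}\label{basic}
Let $E_{\bullet}$ be a chain over $y$.
\begin{enumerate}
\item Let $\epsilon_{j}\in\{0,1\}$ be the length of $L_{j-1}/L_{j}$. Then
$$
\delta(L)=d-2\deg L+\sum_{j=1}^{n}(2\epsilon_{j}-1)a_{j}.
$$
In particular $\delta(L)\neq 0$.
\item At most one line subbundle $L$ satisfies $\delta(L)<0$.
\item Chains over $(x_{1},\dots,x_{n})$ are equivalent to parabolic bundles, also in families, and the two definitions of $\delta$ agree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\deg E_{j}-2\deg L_{j}=d-2\deg L+\sum_{i\leq j}(2\epsilon_{i}-1)$. Multiply by $b_{j}$ and sum over $j$. The result is nonzero because $\ba$ is generic.

(2) If $L\neq L'$, then $L_{j}\oplus L'_{j}\to E_{j}$ is injective, so $\deg L_{j}+\deg L'_{j}\leq\deg E_{j}$. As $b_{j}>0$, this gives $\delta(L)+\delta(L')\geq 0$.

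(3) The points being distinct, $E_{j-1}$ coincides with $E_{0}$ near $x_{j}$. So $E_{j}$ is determined by a line $\ell_{j}$ in the fibre of $E_{0}$ at $x_{j}$. We have $\epsilon_{j}=0$ if and only if $L_{x_{j}}=\ell_{j}$, and (1) becomes (\ref{delta}).
\end{proof}

\subsection{The family of stable chains}

We need moduli of parabolic sheaves along a divisor which may be non-reduced. Let $S$ be a variety, $D\subset\bp^{1}\times S$ a relative effective Cartier divisor, and $0<\alpha_{1}<\cdots<\alpha_{l}<1$ rational numbers. Consider the pairs consisting of a point $s\in S$ and a filtered vector bundle on $\bp^{1}$,
$$
E=F_{1}\supset F_{2}\supset\cdots\supset F_{l+1}=E(-D_{s}),
$$
where the rank and degree of $E$ and the lengths of the $F_{j}/F_{j+1}$ are fixed. In a family, these quotients are required to be flat over the base. The parabolic degree of a subbundle $E'\subset E$ is
$$
\deg E'+\sum_{j=1}^{l}\alpha_{j}\len\frac{E'\cap F_{j}}{E'\cap F_{j+1}},
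$$
and (semi)stability is defined by the corresponding slope.

\begin{thm}[Maruyama--Yokogawa, Yokogawa]\label{my}
Suppose that every semistable object is stable. Then the stable objects have a coarse moduli space which is projective over $S$, and their moduli stack is a $\gm$-gerbe over it.
\end{thm}

The space is constructed in \cite{maryok} and its projectivity is proved in \cite{yok1}. The last assertion restates that it is the quotient of a parameter scheme by a free action of a projective linear group, stable objects having only scalar endomorphisms.

\begin{prop}\label{family}
There is a smooth projective morphism $\pi:\mm\to\baa^{1}$ whose fibre $\mm_{s}$ is the moduli space of stable chains over $(sx_{1},\dots,sx_{n})$. In particular $\mm_{1}=M(\ba,d)$. Direct image under $t\mapsto\lambda t$ defines an action of $\gm$ on $\mm$ with $\pi(\lambda z)=\lambda\pi(z)$, and $\lim_{\lambda\to0}\lambda z$ exists for every $z\in\mm$.
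\end{prop}

\begin{proof}
Take $S=\baa^{1}$, let $D_{j}$ be the divisor $t=sx_{j}$, and let $D=\sum D_{j}$. Every chain satisfies $E_{n}\supset E_{0}(-D_{s})$, with a quotient of length $n$. So a chain is a filtered bundle as above, with $l=n+1$ and $F_{j}=E_{j-1}$ for $j\leq n+1$. Choose a rational number $c$ with $a_{1}<c<1$ and put $\alpha_{j}=c-a_{j}$ for $1\leq j\leq n+1$.

For any filtered bundle with these numerical invariants, the parabolic degrees of $E$ and of a line subbundle $L$ are
$$
d+2cn-\sum_{j=1}^{n}a_{j}\qquad\text{and}\qquad \deg L+cn-\sum_{j=1}^{n}\epsilon_{j}a_{j},
$$
where $\epsilon_{j}\in\{0,1\}$ is the length of $(L\cap F_{j})/(L\cap F_{j+1})$. The first number minus twice the second is the expression in Lemma \ref{basic}(1). It never vanishes, so Theorem \ref{my} applies, and for chains the two notions of stability agree.

In the moduli stack of Theorem \ref{my}, chains are defined by the closed condition that the ideal of $D_{j}$ annihilates $F_{j}/F_{j+1}$ for $j=1,\dots,n$. Hence the stack $\mathfrak{M}$ of stable chains is a $\gm$-gerbe over a closed subscheme $\mm$ of the coarse space, and $\mm$ is projective over $\baa^{1}$.

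In a family of chains, $E_{j}$ is the kernel of a surjection from $E_{j-1}$ onto a line bundle on $D_{j}$, and this surjection is arbitrary. So the stack of all chains is a tower of $n$ projective line bundles over $\bun\times\baa^{1}$, where $\bun$ is the smooth stack of bundles of rank $2$ and degree $d$ on $\bp^{1}$. Its open substack $\mathfrak{M}$ is therefore smooth over $\baa^{1}$. Since $\mathfrak{M}\to\mm$ is smooth and surjective, $\pi$ is smooth.

The equality $\mm_{1}=M(\ba,d)$ is Lemma \ref{basic}(3). Direct image preserves stability, so it defines an action on $\mathfrak{M}$, which descends to $\mm$. Finally the map $\lambda\mapsto\pi(\lambda z)$ extends to $\lambda=0$, and so does $\lambda\mapsto\lambda z$ because $\pi$ is proper.
\end{proof}

\subsection{The fixed points}

The fixed locus $\mm^{\gm}$ is smooth and lies in $\mm_{0}$. We now determine its components.

\subsubsection{Equivariant chains}

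\begin{defn}
A \emph{type} is a sequence $\tau=(h_{0},\dots,h_{n};\,h_{\infty})$ of non-negative integers such that
$$
|h_{j}-h_{j-1}|=1\quad(1\leq j\leq n),\qquad h_{0}+h_{\infty}\equiv d\pmod 2 .
$$
An \emph{excursion} of $\tau$ is a maximal interval $J\subset\{0,\dots,n\}$ on which $h_{j}>0$. Let $\cj(\tau)$ be the set of excursions, with an extra element $\infty$ if $h_{\infty}>0$. We define positive weights $\bw_{\tau}=(w_{J})_{J\in\cj(\tau)}$ by
$$
w_{J}=\sum_{j\in J}b_{j}h_{j},\qquad w_{\infty}=h_{\infty}.
$$
\end{defn}

Two excursions are separated by at least one index, so
\begin{equation}\label{half}
|\cj(\tau)|\leq\lfloor n/2\rfloor+2 .
\end{equation}

Let $V=\bc^{2}$. By a \emph{filtration} we mean a function $\nu:V\setminus\{0\}\to\bz$ such that each set $\{\nu\geq p\}\cup\{0\}$ is a subspace. It has a minimum $p$ and a maximum $p+h$. If $h>0$, the maximum is attained on a single line, the \emph{special line} of $\nu$.

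Let $E$ be a $\gm$-equivariant bundle on $\bp^{1}$ with fibre $V$ at $t=1$. Each $v\in V$ extends to a unique invariant section over $\bp^{1}\setminus\{0,\infty\}$, again written $v$. Its orders of vanishing at $0$ and $\infty$ define two filtrations $\nu$ and $\nu_{\infty}$. By Klyachko's description \cite{klyachko}, this identifies equivariant bundles with pairs of filtrations. The sections of $E$ over $\baa^{1}$ are spanned by the $t^{k}v$ with $k\geq-\nu(v)$, and those over $\bp^{1}\setminus\{0\}$ by the $t^{k}v$ with $k\leq\nu_{\infty}(v)$. The invariant line subbundles are the subbundles $L^{u}$ generated by the lines $u\in\bp(V)$, and $\deg L^{u}=\nu(u)+\nu_{\infty}(u)$.

An equivariant chain over $0\in\baa^{n}$ is thus given by filtrations $\nu_{0},\dots,\nu_{n}$ at $0$ and one filtration $\nu_{\infty}$. Twisting by a character of $\gm$ adds the same integer to $\nu_{0},\dots,\nu_{n}$ and subtracts it from $\nu_{\infty}$. We call the chain \emph{normalized} if $\min\nu_{0}=0$.

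\begin{lem}\label{equivariant}
\begin{enumerate}
\item The normalized equivariant chains over $0$ with fibre $V$ at $t=1$ correspond bijectively to the pairs consisting of a type $\tau$ and a configuration $(u_{J})\in\bp(V)^{\cj(\tau)}$. For fixed $\tau$ they form an algebraic family.
\item For such a chain and $u\in\bp(V)$,
\begin{equation}\label{polygon}
\delta(L^{u})=\sum_{u_{J}\neq u}w_{J}-\sum_{u_{J}=u}w_{J}.
\end{equation}
\item The chain is stable if and only if this number is positive for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j\in\{0,\dots,n,\infty\}$, let $p_{j}$ and $p_{j}+h_{j}$ be the minimum and maximum of $\nu_{j}$. Two filtrations can be split simultaneously, so
$$
\deg E_{j}=(2p_{j}+h_{j})+(2p_{\infty}+h_{\infty}).
$$
The sheaf $E_{j}$ is contained in $E_{j-1}$ with colength $1$ if and only if $\nu_{j}\leq\nu_{j-1}$ and the degree drops by $1$. Then one of the two extreme values drops by $1$ and the other is unchanged.

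If the minimum drops, then $h_{j}=h_{j-1}+1$, and $\nu_{j}\leq\nu_{j-1}$ holds exactly when $\nu_{j-1}$ attains its maximum on the special line of $\nu_{j}$. If the maximum drops, then $h_{j}=h_{j-1}-1$, and $\nu_{j}\leq\nu_{j-1}$ holds exactly when $h_{j}=0$ or the two special lines agree. In both cases the only condition is that the special lines agree whenever $h_{j-1}$ and $h_{j}$ are both positive.

So there is one arbitrary line for each excursion, and one more if $h_{\infty}>0$. The integers $p_{1},\dots,p_{n}$ are determined by $p_{0}=0$ and the $h_{j}$, and $2p_{\infty}=d-h_{0}-h_{\infty}$, which accounts for the parity condition. For fixed $\tau$, the subspaces $\{\nu_{j}\geq p\}\cup\{0\}$ form vector bundles over $\bp(V)^{\cj(\tau)}$, so the description of the sections given above defines a family of chains.

(2) We have
$$
\deg E_{j}-2\deg L^{u}_{j}=\big(2p_{j}+h_{j}-2\nu_{j}(u)\big)+\big(2p_{\infty}+h_{\infty}-2\nu_{\infty}(u)\big).
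$$
The first bracket is $-h_{j}$ if $u$ is the special line of $\nu_{j}$ and $h_{j}$ otherwise, and likewise for the second. Multiply by $b_{j}$ and sum, using $\sum b_{j}=1$.

(3) If the chain is not stable, it has exactly one line subbundle with $\delta<0$, by Lemma \ref{basic}. Being unique, this subbundle is invariant, so it is one of the $L^{u}$.
\end{proof}

\subsubsection{The fixed components}

Let $\bw=(w_{J})_{J\in\cj}$ be a finite family of positive rational numbers. We call it \emph{generic} if no subset of $\cj$ carries exactly half of the total weight. A configuration in $\bp(V)^{\cj}$ is \emph{stable} if the right side of (\ref{polygon}) is positive for all $u$. For generic $\bw$, the group $\pgl(V)$ acts freely on the open set of stable configurations. The quotient is the \emph{polygon space} $\pol(\bw)$, which is empty or an irreducible smooth projective variety of dimension $|\cj|-3$; see \cite[\S4]{dm}.

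Each $\bw_{\tau}$ is generic. Indeed, a subset carrying half of the weight would give, by (\ref{polygon}), a chain and a line $u$ with $\delta(L^{u})=0$, contrary to Lemma \ref{basic}(1).

\begin{lem}\label{bijective}
Let $Y$ be a smooth variety and let $f_{i}:Z_{i}\to Y$ be countably many morphisms from irreducible projective varieties. If $\bigsqcup Z_{i}\to Y$ is bijective, then each $f_{i}$ is an isomorphism onto a connected component of $Y$.
\end{lem}

\begin{proof}
A connected component of $Y$ is irreducible, and it is a countable disjoint union of some of the closed sets $f_{i}(Z_{i})$. Since $\bc$ is uncountable, it equals one of them. In characteristic $0$, a bijective morphism from an irreducible variety to a normal variety is an isomorphism.
\end{proof}

\begin{prop}\label{fixed}
The connected components of $\mm^{\gm}$ are indexed by the types $\tau$ with $\pol(\bw_{\tau})\neq\emptyset$. The component indexed by $\tau$ is isomorphic to $\pol(\bw_{\tau})$.
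\end{prop}

\begin{proof}
By Lemma \ref{equivariant}, the stable configurations for $\bw_{\tau}$ carry a family of stable equivariant chains. The resulting morphism to $\mm^{\gm}$ is constant on the orbits of $\pgl(V)$, so it descends to $\pol(\bw_{\tau})$. By Lemma \ref{bijective}, it suffices to prove that
$$
\bigsqcup_{\tau}\pol(\bw_{\tau})\longrightarrow\mm^{\gm}
$$
is bijective.

Let $E_{\bullet}$ be a stable chain whose class is fixed. The automorphisms of $E_{\bullet}$ covering a map $t\mapsto\lambda t$ form a linear algebraic group $\Gamma$. As stable chains have only scalar endomorphisms, there is an exact sequence
$$
1\to\gm\to\Gamma\to\gm\to1 .
$$
Hence $\Gamma$ is a torus, the sequence splits, and two splittings differ by a character. So $E_{\bullet}$ has exactly one normalized equivariant structure. By Lemma \ref{equivariant}, it determines a type $\tau$ and a stable configuration, the latter up to the choice of a basis of the fibre at $t=1$. Its class therefore has exactly one preimage.
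\end{proof}

\section{Application to pavings of the moduli spaces}

\subsection{A technical proposition}

Let $X$ be a smooth quasi-projective variety with an action of $\gm$. Let $X^{+}$ be the set of points $z$ for which $\lim_{\lambda\to0}\lambda z$ exists. For a connected component $F$ of $X^{\gm}$, let $X_{F}^{+}$ be the set of points whose limit lies in $F$, and let $r_{F}$ be the rank of the positive weight part of $TX|_{F}$.

By the theorem of Bia{\l}ynicki-Birula \cite{bb} (see also \cite{hess}), $X_{F}^{+}$ is locally closed, and the retraction
$$
f_{F}:X_{F}^{+}\to F,\qquad z\mapsto\lim_{\lambda\to0}\lambda z,
$$
is a morphism. Zariski locally on $F$, it is equivariantly isomorphic to the product with a representation of $\gm$ with positive weights. The normal bundle of $F$ in $X_{F}^{+}$ is the positive weight part of $TX|_{F}$.

\begin{prop}\label{technical}
Suppose that every connected component of $X^{\gm}$ admits an affine paving.
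\begin{enumerate}
\item If $X^{+}$ is closed in $X$, it admits an affine paving.
\item Suppose that $X^{+}=X$, and let $\pi:X\to\baa^{1}$ be a smooth morphism with $\pi(\lambda z)=\lambda\pi(z)$. Then $\pi^{-1}(1)$ admits an affine paving. It has one cell of dimension $\dim C+r_{F}-1$ for each cell $C$ of each component $F$.
\end{enumerate}
\end{prop}

\begin{proof}
We first order the pieces. By Sumihiro's theorem \cite{sumihiro}, $X$ embeds equivariantly in $\bp(W)$ for some representation $W=\bigoplus W_{m}$ of $\gm$. The limit of a point is given by its nonzero component of lowest weight. The sets $X^{+}\cap\bp(W_{\geq m})$ are closed in $X^{+}$. On the difference of two consecutive ones the limit map is a linear projection, hence continuous, so this difference is a disjoint union of sets $X_{F}^{+}$ which are open and closed in it. We can therefore order the components $F$ so that the initial unions of the $X_{F}^{+}$ are closed in $X^{+}$. Pulling back the paving of each $F$ by $f_{F}$, we obtain a filtration of $X^{+}$ by closed subsets whose successive differences are the varieties $Y=f_{F}^{-1}(C)$, where $C$ is a cell of $F$. It remains to identify $Y$ and $Y\cap\pi^{-1}(1)$.

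(1) The morphism $f_{F}$ is affine, so $Y=\operatorname{Spec}A$. The action gives a grading $A=\bigoplus_{i\geq0}A_{i}$, where $A_{i}$ consists of the functions with $\phi(\lambda z)=\lambda^{i}\phi(z)$, and $A_{0}=\bc[C]$ is a polynomial ring. Let $I=\bigoplus_{i>0}A_{i}$. The $A_{0}$-module $I/I^{2}$ is graded and projective of rank $r_{F}$. By the Quillen--Suslin theorem, each of its graded pieces is free. Lift a homogeneous basis to homogeneous elements $z_{1},\dots,z_{r_{F}}\in I$. By induction on the degree they generate $A$ over $A_{0}$. Since $\dim Y=\dim C+r_{F}$, they are algebraically independent over $A_{0}$. So $A=A_{0}[z_{1},\dots,z_{r_{F}}]$ is a polynomial ring.

(2) The function $\pi$ restricts to an element of $A_{1}=(I/I^{2})_{1}$. At a point of $C$, the differential $d\pi$ is nonzero because $\pi$ is smooth, and by equivariance it vanishes on all weight spaces of the tangent space except that of weight $1$. So $\pi$ is a nowhere vanishing section of the vector bundle $A_{1}$ on $C$. The quotient $A_{1}/A_{0}\pi$ is then projective, hence free, and we can choose the basis above with $z_{1}=\pi$. This gives
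$$
Y\cap\pi^{-1}(1)=\operatorname{Spec}A_{0}[z_{2},\dots,z_{r_{F}}]\cong\baa^{\dim C+r_{F}-1}.
$$
Intersecting the filtration of $X$ with $\pi^{-1}(1)$ yields the paving.
\end{proof}

\begin{cor}\label{reduction}
Suppose that $\pol(\bw)$ admits an affine paving for every generic family $\bw$ of at most $\lfloor n/2\rfloor+2$ weights. Then $M(\ba,d)$ admits an affine paving for any $n$ marked points, any $d$ and any generic $\ba$.
\end{cor}

\begin{proof}
Apply Proposition \ref{technical}(2) to the family of Proposition \ref{family}. Its fixed components are paved, by Proposition \ref{fixed} and (\ref{half}).
\end{proof}

\subsection{Paving for polygon spaces}

\begin{lem}\label{small}
Let $\bw=(w_{1},\dots,w_{m})$ be generic, and choose $\eta>0$ with $\eta\sum w_{i}<1$. Then the weights $\eta\bw$ are generic for $d=0$, and $\pol(\bw)\cong M(\eta\bw,0)$ for any $m$ distinct marked points.
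\end{lem}

\begin{proof}
The numbers $\eta(\pm w_{1}\pm\cdots\pm w_{m})$ are nonzero and less than $1$ in absolute value, which gives the first claim. By (\ref{delta}) it also shows that $\delta(L)<0$ if $\deg L>0$ and that $\delta(L)>0$ if $\deg L<0$. A non-trivial bundle of degree $0$ has a line subbundle of positive degree, so a stable bundle is isomorphic to $V\otimes\co$. The line subbundles of degree $0$ of $V\otimes\co$ are the $u\otimes\co$ with $u\in\bp(V)$, and $\delta(u\otimes\co)$ is $\eta$ times the right side of (\ref{polygon}) for the configuration $(\ell_{i})$. We obtain a bijective morphism $\pol(\bw)\to M(\eta\bw,0)$, and Lemma \ref{bijective} applies.
\end{proof}

\begin{prop}\label{polpaved}
For every generic $\bw$, the space $\pol(\bw)$ admits an affine paving.
\end{prop}

\begin{proof}
We argue by induction on the number $m$ of weights. If $m\leq4$, then $\pol(\bw)$ is empty, or a point, or a unirational smooth projective curve, that is, $\bp^{1}$. If $m\geq5$, then $\lfloor m/2\rfloor+2<m$. By the induction hypothesis and Corollary \ref{reduction}, the space $M(\eta\bw,0)$ of Lemma \ref{small} is paved.
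\end{proof}

\subsection{Paving for parabolic bundles}

Corollary \ref{reduction} and Proposition \ref{polpaved} together answer Question \ref{question}.

\begin{thm}\label{bundles}
For any marked points, any $d$ and any generic $\ba$, the space $M(\ba,d)$ admits an affine paving.\qed
\end{thm}

The dimensions of the cells are computed in the appendix.

\subsection{Paving for parabolic Higgs bundles}\label{sechiggs}

Let $D=x_{1}+\cdots+x_{n}$ and let $\Omega$ be the canonical bundle of $\bp^{1}$. A \emph{parabolic Higgs bundle} is a parabolic bundle together with a map $\varphi:E\to E\otimes\Omega(D)$ whose residue at each $x_{i}$ vanishes on $\ell_{i}$ and has image in $\ell_{i}$. It is stable if $\delta(L)>0$ for all $\varphi$-invariant line subbundles $L$. For generic $\ba$ we use the following facts, for which we refer to \cite{yok1, yok2, by}.
\begin{enumerate}
\item[(a)] The moduli space $H(\ba,d)$ of stable objects is smooth and quasi-projective.
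\item[(b)] The Hitchin map $\det\varphi:H(\ba,d)\to H^{0}(\bp^{1},\Omega(D)^{\otimes2})$ is proper. Its fibre over $0$ is the nilpotent cone $N(\ba,d)$.
\item[(c)] Let $\gm$ act by scaling $\varphi$. A stable object with $\varphi\neq0$ is fixed if and only if $E=L\oplus L'$, where each $\ell_{i}$ is the fibre of $L$ or of $L'$, $\varphi(L')=0$ and $\varphi(L)\subset L'\otimes\Omega(D)$.
\end{enumerate}

\begin{lem}\label{higgsfixed}
Each connected component of $H(\ba,d)^{\gm}$ is isomorphic to a connected component of $M(\ba,d)$ or to a projective space.
\end{lem}

\begin{proof}
The points with $\varphi=0$ are parametrized by $M(\ba,d)$. For a fixed point as in (c), we have $L'=\ker\varphi$, so $\deg L'$ and the set $\Sigma=\{i\mid\ell_{i}=L'_{x_{i}}\}$ depend only on the isomorphism class. Fix them. The condition on the residues says that $\varphi$ is a nonzero element of
$$
U=H^{0}\Big(\bp^{1},\,L^{-1}\otimes L'\otimes\Omega\big(\textstyle\sum_{i\in\Sigma}x_{i}\big)\Big).
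$$
The only invariant line subbundle is $L'$, so stability depends only on $\deg L'$ and $\Sigma$. Proportional elements of $U$ give isomorphic objects. Conversely, isomorphic objects give elements with the same divisor of zeros, which are proportional. The smooth variety $H(\ba,d)^{\gm}$ is thus the bijective image of the disjoint union of $M(\ba,d)$ and countably many spaces $\bp(U)$, and we apply Lemma \ref{bijective}.
\end{proof}

\begin{thm}
For generic $\ba$, the varieties $H(\ba,d)$ and $N(\ba,d)$ admit affine pavings.
\end{thm}

\begin{proof}
Let $X=H(\ba,d)$. Its fixed components are paved, by Theorem \ref{bundles} and Lemma \ref{higgsfixed}. The Hitchin map is proper and homogeneous of degree $2$. So $X^{+}=X$ for the scaling action, and $X^{+}=N(\ba,d)$ for the inverse action. Proposition \ref{technical}(1) applies in both cases.
\end{proof}

This completes the proof of Theorem \ref{main}.

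\begin{rem}
\begin{enumerate}
\item The order of the Hecke modifications is irrelevant for distinct points, but it matters in the limit. Taking them by decreasing weight is what makes the $b_{j}$ positive. This is used in Lemma \ref{basic}(2) and for the properness of $\pi$.
\item We prove nothing in rank $3$ or more. A filtration is then a flag rather than a single line, and consecutive flags in an equivariant chain satisfy incidence conditions. So the fixed components are no longer presented as moduli of parabolic bundles, and the induction does not close.
\end{enumerate}
\end{rem}

\section*{Appendix: Dimensions of the cells}

For a paved variety $X$, let $P(X)=\sum_{C}q^{\dim C}$, the sum running over the cells. For a type $\tau$, put
$$
r(\tau)=\#\{j\mid 1\leq j\leq n,\ h_{j}<h_{j-1}\}-h_{0}+\max(h_{\infty}-1,\,0).
$$

\begin{propA}
At a point of the component $\pol(\bw_{\tau})$, the positive weight part of the tangent space of $\mm_{0}$ has dimension $r(\tau)$. Consequently
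$$
P\big(M(\ba,d)\big)=\sum_{\tau}q^{r(\tau)}\,P\big(\pol(\bw_{\tau})\big).
$$
\end{propA}

\begin{proof}
The stack of chains over $0$ is a tower of projective line bundles over $\bun$, and its stable locus is a $\gm$-gerbe over $\mm_{0}$. So at an equivariant stable chain we have, in the representation ring of $\gm$,
$$
T\mm_{0}=1-\chi(\bp^{1},\mathcal{E}nd\,E_{0})+\sum_{j=1}^{n}T_{j},
$$
where $T_{j}$ is the tangent line to the space of choices of $E_{j}$ in $E_{j-1}$. Direct image sends a section $f(t)$ to $f(t/\lambda)$, so $t^{k}$ has weight $-k$.

Choose a basis $e,e'$ of $V$ which splits $\nu_{j-1}$ and $\nu_{j}$, with both maxima attained at $e'$. If $h_{j}>h_{j-1}$, the nearby choices of $E_{j}$ are obtained by replacing $e'$ with $e'+\xi t^{h_{j-1}}e$ near $t=0$, where $\xi\in\bc$. So $T_{j}$ has weight $-h_{j-1}\leq0$. If $h_{j}<h_{j-1}$, they are obtained by replacing $e$ with $e+\xi t^{-h_{j-1}}e'$, and $T_{j}$ has weight $h_{j-1}>0$. This gives the first term of $r(\tau)$.

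The weights are constant along the component, so we may assume that the lines $u_{J}$ are distinct. Choose now a basis $e,e'$ such that $\nu_{0}$ is maximal at $e'$ and $\nu_{\infty}$ is maximal at $e$. It splits $E_{0}$. The map $e\mapsto t^{k}e'$ is regular at $0$ for $k\geq-h_{0}$, and at $\infty$ for $k\leq-h_{\infty}$. In the Euler characteristic of the \v{C}ech complex it therefore has multiplicity
$$
\mathbf{1}_{k\geq-h_{0}}-\mathbf{1}_{k>-h_{\infty}},
$$
and the sum of these numbers over $k<0$ is $h_{0}-\max(h_{\infty}-1,0)$. The map $e'\mapsto t^{k}e$ has multiplicity $\mathbf{1}_{k\geq h_{0}}-\mathbf{1}_{k>h_{\infty}}$, which vanishes for $k<0$. The diagonal entries contribute only to weight $0$. This proves the first assertion.

The base $\baa^{1}$ adds one positive weight, so $r_{F}=r(\tau)+1$ for the component $F=\pol(\bw_{\tau})$ of $\mm^{\gm}$. The formula follows from Proposition \ref{technical}(2).
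\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} C. Araujo, C. Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. \textbf{21} (2017), 3009--3045.

\bibitem{bauer} S. Bauer, \emph{Parabolic bundles, elliptic surfaces and $\mathrm{SU}(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. \textbf{290} (1991), 509--526.

\bibitem{bo} S. Bauer, C. Okonek, \emph{The algebraic geometry of representation spaces associated to Seifert fibered homology $3$-spheres}, Math. Ann. \textbf{286} (1990), 45--76.

\bibitem{bb} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{by} H. Boden, K. Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves: I}, Internat. J. Math. \textbf{7} (1996), 573--598.

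\bibitem{casa} C. Casagrande, \emph{Rank $2$ quasiparabolic vector bundles on $\mathbb{P}^{1}$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. \textbf{280} (2015), 981--988.

\bibitem{chen} Z. Chen, \emph{Puret\'e des fibres de Springer affines pour $\mathrm{GL}_{4}$}, Bull. Soc. Math. France \textbf{142} (2014).

\bibitem{dm} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{fs} R. Fintushel, R. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990), 109--137.

\bibitem{fust} M. Furuta, B. Steer, \emph{Seifert fibred homology $3$-spheres and the Yang--Mills equations on Riemann surfaces with marked points}, Adv. Math. \textbf{96} (1992), 38--102.

\bibitem{gkm} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.

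\bibitem{hess} W. Hesselink, \emph{Concentration under actions of algebraic groups}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 55--89.

\bibitem{hhz} Z. Hu, P. Huang, R. Zong, \emph{Moduli spaces of parabolic bundles over $\mathbb{P}^{1}$ with five marked points}, arXiv:2108.08994.

\bibitem{kk} P. Kirk, E. Klassen, \emph{Representation spaces of Seifert fibered homology spheres}, Topology \textbf{30} (1991), 77--95.

\bibitem{klyachko} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{maryok} M. Maruyama, K. Yokogawa, \emph{Moduli of parabolic stable sheaves}, Math. Ann. \textbf{293} (1992), 77--99.

\bibitem{ms} V. B. Mehta, C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{mv} I. Mirkovi\'c, K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

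\bibitem{reineke} M. Reineke, \emph{Moduli of representations of quivers}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008, 589--637.

\bibitem{simpson} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. \textbf{522} (2010), 183--206.

\bibitem{sumihiro} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{yok1} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993), 451--504.

\bibitem{yok2} K. Yokogawa, \emph{Infinitesimal deformation of parabolic Higgs sheaves}, Internat. J. Math. \textbf{6} (1995), 125--148.

\end{thebibliography}

\end{document}
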